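\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand\taill{\mathbin{\prec\mkern-3mu\prec_{\rm tl}}}

\begin{document}

\title{The $K$-divisibility constant of the couple $(L_p,L_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $K$-divisibility constant of every couple of distinct weighted Lebesgue spaces $(L_p(w_0),L_q(w_1))$, $1\leq p,q\leq\infty$, equals $\max\{p^{1/p}(p')^{1/p'},q^{1/q}(q')^{1/q'}\}$. In particular, it equals $2$ for $(L_2,L_\infty)$ and for regular couples of distinct separable Hilbert spaces, the two cases singled out by Ameur and Cwikel.
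\end{abstract}

\maketitle

\section{Introduction}

The $K$-divisibility theorem of Brudnyi and Krugljak \cite{BK81,BK91} has been a basic tool of real interpolation since the early 1980s. It holds for every Banach couple, at the price of a constant which reappears in its consequences, such as the description of $K$-monotone spaces by the $K$-method.

Yet this constant has been computed for very few couples. For $(L_p,L_q)$ it has remained unknown as soon as one of the exponents lies strictly between $1$ and $\infty$. In this paper we compute it for all couples of distinct weighted Lebesgue spaces, and hence also for Hilbert couples and Schatten classes.

\smallskip

Let $\vec E=(E_0,E_1)$ be a Banach couple. For $f\in E_0+E_1$ and $t>0$, put
$$K(t,f)=K(t,f;\vec E)=\inf_{f=u+v}\|u\|_{E_0}+t\|v\|_{E_1}.$$
Concave functions are always assumed to be nonnegative and defined on $(0,\infty)$. Suppose that $f\in E_0+E_1$ and concave functions $(\varphi_j)_{j\geq1}$ satisfy
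\begin{equation}\label{hyp}
K(t,f)\leq\sum_{j}\varphi_j(t)<\infty,\quad t>0.
\end{equation}
We call a pair $(A,B)\in[1,\infty)^2$ {\bf admissible} for $\vec E$ if \eqref{hyp} always implies the existence of a decomposition $f=\sum_jf_j$, convergent in $E_0+E_1$, with
\begin{equation}\label{concl}
K(t,f_j)\leq A\varphi_j(Bt/A),\quad t>0,\ j\geq1.
\end{equation}
The {\bf $K$-divisibility constant} $\gamma(\vec E)$ is the infimum of all $A$ such that $(A,A)$ is admissible. We use two constants in order to follow separately the losses in $E_0$ and in $E_1$. For an {\bf elementary} function $\varphi_j(t)=\min\{\xi,t\eta\}$, $\xi,\eta>0$, the right hand side of \eqref{concl} is $\min\{A\xi,tB\eta\}$.

Cwikel, Jawerth and Milman \cite{CJM90} proved that $\gamma(\vec E)\leq3+2\sqrt2$ for every couple. For couples of function lattices one has $\gamma(\vec E)\leq4$, see \cite{CK01,Cwi03}. To our knowledge, $4$ is also the best published bound for general Lebesgue couples. The constant is $1$ for $(L_1,L_\infty)$ and for couples of weighted $L_1$-spaces or weighted $L_\infty$-spaces.

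Ameur and Cwikel \cite{AC09} singled out Hilbert couples and $(L_2,L_\infty)$ as the most natural remaining cases. They obtained the value $2/\sqrt3$ for Hilbert couples of the special form $(U\oplus V,U)$, and the estimate $\gamma<\sqrt2$ for real two-dimensional Hilbert couples. They also showed that $\gamma>1$ for a two-dimensional version of $(L_2,L_\infty)$. Later, Dmitriev \cite{Dmi13} proved that the constant of a couple of weighted $L_p$-spaces can be as large as
$$c_p=p^{1/p}(p')^{1/p'},\quad \frac1p+\frac1{p'}=1.$$
Set $c_1=c_\infty=1$, and note that $c_p\leq c_2=2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $1\leq p,q\leq\infty$. Let $E_0=L_p(w_0)$ and $E_1=L_q(w_1)$ be weighted Lebesgue spaces on a $\sigma$-finite measure space. Then:
\begin{enumerate}[{\rm (a)}]
\item the pair $(c_p,c_q)$ is admissible for $(E_0,E_1)$;
\item if $E_0\neq E_1$ as sets, then $(A,B)$ is admissible if and only if $A\geq c_p$ and $B\geq c_q$. In particular,
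$$\gamma(E_0,E_1)=\max\{c_p,c_q\}.$$
\end{enumerate}
\end{thm}

Thus $\gamma(L_p,L_q)=\max\{c_p,c_q\}$ on $(0,1)$, $(0,\infty)$ and $\Nb$ whenever $p\neq q$. For example, $\gamma(L_2,L_\infty)=\gamma(L_1,L_2)=2$. The main point is the upper bound (a). For $p=q$, it shows that Dmitriev's lower bound is the exact value.

Our argument has parallels with the work of Cadilhac, Sukochev and Zanin \cite{CSZ20}. They split the interpolation problem for $(L_p,L_q)$ into a head condition, which involves only $p$, and a tail condition, which involves only $q$. They then use partition lemmas, which go back to \cite{BM77,SZ09}, to reduce majorization to blocks on which functions take two values.

We use a finite case of these lemmas. In Section \ref{sec:partition}, we regard concave functions as $K$-functionals for the couple $(L_1,L_0)$. The partition lemma for tail majorization then reduces \eqref{hyp} to a single family of elementary functions. In Section \ref{sec:chains}, we solve separate head and tail problems, with constants $c_p$ and $c_q$.

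The two halves are combined in Section \ref{sec:main}. In \cite{CSZ20}, a function is written as the sum of a head part and a tail part \cite[Lemma 4.2]{CSZ20}, and the triangle inequality costs a constant factor. We split a test functional instead, and nothing is lost. The lower bounds are proved in Section \ref{sec:optimal}.

The same method gives the best constants in dimension two, which is the setting of \cite{AC09}. For $1<p<\infty$, let $d_p$ be the unique solution $d>1$ of
\begin{equation}\label{dp}
(1-d^{-p})^{1/p}+(1-d^{-p'})^{1/p'}=1.
\end{equation}
Then $d_2=2/\sqrt3$, and $d_p\to1$ as $p\to1$ or $p\to\infty$. Set $d_1=d_\infty=1$.

\begin{thm}\label{thm:two}
Let $1\leq p,q\leq\infty$. A pair $(A,B)$ is admissible for all two-dimensional couples $(\ell_p^2(w_0),\ell_q^2(w_1))$ if and only if $A\geq d_p$ and $B\geq d_q$.
\end{thm}

\begin{cor}\label{cor:hilbert}
Let $\vec H=(H_0,H_1)$ be a couple of separable Hilbert spaces which is regular, that is, $H_0\cap H_1$ is dense in both spaces.
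\begin{enumerate}[{\rm (a)}]
\item We have $\gamma(\vec H)\leq2$, with equality whenever $H_0\neq H_1$ as sets.
\item If the spaces are two-dimensional, then $\gamma(\vec H)\leq2/\sqrt3$, and this bound cannot be improved.
\end{enumerate}
\end{cor}

\section*{Preliminaries}

\subsection*{Concave functions}

If $\varphi$ is concave, then $\varphi(t)$ is nondecreasing and $\varphi(t)/t$ is nonincreasing. Hence $A\varphi(Bt/A)$ is nondecreasing in $A$ and in $B$, and an admissible pair remains admissible when its entries are increased. The substitution $\varphi(t)\mapsto t\varphi(1/t)$ shows that $(A,B)$ is admissible for $(E_0,E_1)$ if and only if $(B,A)$ is admissible for $(E_1,E_0)$.

If $\xi_k,\eta_k>0$ and the ratios $\xi_k/\eta_k$ are nondecreasing, then
\begin{equation}\label{sort}
\sum_{k=1}^n\min\{\xi_k,t\eta_k\}=\min_{0\leq l\leq n}\Big(\sum_{k\leq l}\xi_k+t\sum_{k>l}\eta_k\Big),\quad t>0.
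\end{equation}
Indeed, the indices $k$ with $\xi_k\leq t\eta_k$ form an initial segment.

\subsection*{Weighted Lebesgue spaces}

Scalars may be real or complex. A weight is a measurable function with values in $(0,\infty)$, and $\|f\|_{L_p(w)}=\|fw\|_p$. We write $\langle f,h\rangle=\int fh$. The associate spaces of $E_0=L_p(w_0)$ and $E_1=L_q(w_1)$ are $E_0'=L_{p'}(1/w_0)$ and $E_1'=L_{q'}(1/w_1)$, and $E_i''=E_i$. We use the standard K\"othe duality between sums and intersections (see \cite{KPS82}) in the form
\begin{equation}\label{dual}
K(t,f;\vec E)=\sup\big\{\langle|f|,h\rangle:\ h\geq0,\ \|h\|_{E_0'}\leq1,\ \|h\|_{E_1'}\leq t\big\}.
\end{equation}
Inequalities between vectors, and powers of vectors, are understood coordinatewise.

\section{Tail majorization and the couple $(L_1,L_0)$}\label{sec:partition}

In this section, $F$ and $G$ are nonnegative nonincreasing step functions on $(0,\infty)$, with bounded support and finitely many steps. Lebesgue measure is denoted by $m$. As in \cite{CSZ20}, we write $G\taill F$ if $\int_s^\infty G\leq\int_s^\infty F$ for all $s>0$. Put
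$$\Lambda_F(t)=\int_0^\infty\min\{F(s),t\}\,ds,\quad t>0.$$
This is the $K$-functional of $F$ for the couple $(L_1,L_0)$, the size of an element of $L_0$ being the measure of its support. A step of height $\xi/\eta$ and length $\eta$ contributes $\min\{\xi,t\eta\}$ to $\Lambda_F(t)$. We have
$$\int_s^\infty F=\sup_{t>0}\big(\Lambda_F(t)-st\big),$$
as one sees by letting $t$ tend to $F(s)$. Consequently,
\begin{equation}\label{tail}
\Lambda_G\leq\Lambda_F\ \Longrightarrow\ G\taill F.
\end{equation}

\subsection{Partition lemma}

The next statement is the finite case of \cite[Lemmas 3.1 and 3.5]{CSZ20}. We include its short proof.

\begin{lem}\label{lem:partition}
Assume that $G\taill F$. There exist finitely many pairwise disjoint bounded intervals $I_k,J_k$ such that:
\begin{enumerate}[{\rm (i)}]
\item $I_k$ lies to the left of $J_k$, and $F,G$ are constant on each of them;
\item $G>F$ on $I_k$, $G<F$ on $J_k$, and $\int_{I_k\cup J_k}G=\int_{I_k\cup J_k}F$;
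\item $G\leq F$ almost everywhere outside $\bigcup_kI_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $P(s)=\int_s^\infty(G-F)_+$ and $Q(s)=\int_s^\infty(F-G)_+$. These functions are continuous, nonincreasing and piecewise affine, and $P\leq Q$. Remove from $(0,P(0))$ the values taken by $P$ and $Q$ at the jumps of $F$ and $G$. What remains is a finite union of disjoint open intervals $D_k$. Set $I_k=P^{-1}(D_k)$ and $J_k=Q^{-1}(D_k)$.

These are intervals containing no jump of $F$ or $G$. Since $P$ is not constant on $I_k$, we have $G>F$ there. Likewise, $G<F$ on $J_k$. In particular, all the intervals are disjoint. Moreover,
$$\int_{I_k}(G-F)=m(D_k)=\int_{J_k}(F-G).$$
This proves (ii), and (iii) follows from $\sum_km(D_k)=P(0)$.

Finally, take $s\in I_k$ and $s'\in J_k$ with $P(s)=Q(s')$. Then $Q(s)\geq Q(s')$. As $Q$ is strictly decreasing near $s'$, we get $s\leq s'$, which proves (i).
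\end{proof}

\subsection{Redistribution of elementary functions}

\begin{lem}\label{lem:operator}
Assume that $G\taill F$. There exists a positive linear operator $S$ on $L_\infty(0,\infty)$ such that $S1=1$, $SG\leq F$, and $\langle Sg,h\rangle=\langle g,Sh\rangle$ whenever $g,h\in L_\infty$ and $g$ has bounded support.
\end{lem}

\begin{proof}
Let $I_k,J_k$ be given by Lemma \ref{lem:partition}, and put $\Delta_k=I_k\cup J_k$. Since $G|_{I_k}>F|_{I_k}\geq F|_{J_k}>G|_{J_k}$, the number
$$\lambda_k=\frac{F|_{I_k}-F|_{J_k}}{G|_{I_k}-G|_{J_k}}$$
belongs to $[0,1]$. Define
$$Sh=\lambda_kh+\frac{1-\lambda_k}{m(\Delta_k)}\int_{\Delta_k}h\quad\text{on }\Delta_k,\qquad Sh=h\quad\text{outside }\bigcup_k\Delta_k.$$
On $\Delta_k$, the functions $SG$ and $F$ have the same mean and the same difference between their two values, so they coincide. Elsewhere, $SG=G\leq F$. The other properties are clear.
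\end{proof}

We deduce a form of the exact $K$-divisibility of weighted $L_1$-couples, a fact which goes back to Sedaev and Semenov \cite{SS71}.

\begin{lem}\label{lem:redistribute}
Let $\psi_k(t)=\min\{\xi_k,t\eta_k\}$, $1\leq k\leq n$, be elementary functions. Let $(\varphi_j)_{j\geq1}$ be concave functions with $\sum_k\psi_k\leq\sum_j\varphi_j$, and let $\e>0$. There exist numbers $\theta_{kj}\geq0$, finitely many of which are nonzero, such that
$$\sum_j\theta_{kj}=1\ \text{ for all }k,\qquad\sum_k\theta_{kj}\psi_k\leq(1+\e)\varphi_j\ \text{ for all }j.$$
\end{lem}

\begin{proof}
Let $T=\{\xi_k/\eta_k:1\leq k\leq n\}$. Choose $J$ such that $\sum_k\psi_k\leq(1+\e)\sum_{j\leq J}\varphi_j$ on $T$. Let $\varphi_j^\circ$ vanish at $0$, agree with $(1+\e)\varphi_j$ on $T$, be affine between consecutive points of $T\cup\{0\}$, and be constant on $[\max T,\infty)$. Then $\varphi_j^\circ$ is concave, and is therefore a finite sum of elementary functions. Furthermore, $\varphi_j^\circ\leq(1+\e)\varphi_j$ and $\sum_k\psi_k\leq\sum_{j\leq J}\varphi_j^\circ$ everywhere.

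Let $G$ be the nonincreasing function having, for each $k$, a step $U_k$ of height $\xi_k/\eta_k$ and length $\eta_k$. Construct $F$ in the same way from all the elementary summands of $\varphi_1^\circ,\dots,\varphi_J^\circ$. Let $V_j$ be the union of the steps which come from $\varphi_j^\circ$. Then $\Lambda_G\leq\Lambda_F$, so $G\taill F$ by \eqref{tail}. Take $S$ from Lemma \ref{lem:operator} and set
$$\theta_{kj}=\frac1{\eta_k}\int_{U_k}S\chi_{V_j}\ \text{ for }j\leq J,\qquad\theta_{kj}=0\ \text{ for }j>J.$$
The complement of $\bigcup_jV_j$ is $W=\{F=0\}$, and $\langle G,S\chi_W\rangle=\int_WSG=0$. Hence $S\chi_W$ vanishes on each $U_k$, and $\sum_j\theta_{kj}=1$. Finally, for $j\leq J$,
$$\sum_k\theta_{kj}\psi_k(t)=\langle\min\{G,t\},S\chi_{V_j}\rangle=\int_{V_j}S(\min\{G,t\})\leq\int_{V_j}\min\{F,t\}=\varphi_j^\circ(t).\qedhere$$
\end{proof}

\section{Head and tail estimates in $\ell_p$}\label{sec:chains}

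Let $1<p<\infty$. In this section, a {\bf chain} is a sequence $0=u_0\leq u_1\leq\dots\leq u_n$ in $\Rb^N$ whose norms $x_k=\|u_k\|_p$ are strictly increasing. The norm of $u_k-u_{k-1}$ may be much larger than $x_k-x_{k-1}$. We show that the chain is nevertheless dominated by a sequence whose increments have the right size.

The constant $c_p$ and the power weight used below are familiar from the weighted Hardy inequality, see \cite{Muc72}.

\begin{lem}\label{lem:chain}
For every chain, there exist vectors $z_1,\dots,z_n\geq0$ such that, for all $k$:
\begin{enumerate}[{\rm (i)}]
\item $\|z_k\|_p\leq c_p(x_k-x_{k-1})$;
\item $u_k\leq z_1+\dots+z_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Define
$$\omega(x)=\frac{u_k^p-u_{k-1}^p}{x_k^p-x_{k-1}^p}\in\Rb^N,\quad x_{k-1}<x\leq x_k.$$
Then $\omega(x)\geq0$, $\|\omega(x)\|_1=1$ and $u_k^p=\int_0^{x_k}px^{p-1}\omega(x)\,dx$. Set
$$\zeta(s)=p's^{p'-1}\Big(\int_s^{x_n}x^{-pp'}\,px^{p-1}\omega(x)\,dx\Big)^{1/p},\qquad z_k=\int_{x_{k-1}}^{x_k}\zeta(s)\,ds.$$
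Since $pp'=p+p'$, we have
$$\|\zeta(s)\|_p^p\leq(p')^ps^{p'}\int_s^\infty px^{-p'-1}\,dx=p(p')^{p-1}=c_p^p.$$
This gives (i).

To prove (ii), fix $k$ and a coordinate $i$. Let $\nu$ be the measure $px^{p-1}\omega_i(x)\,dx$ on $(0,x_k)$, and put $\kappa_s(x)=p's^{p'-1}x^{-p'}\chi_{\{x>s\}}$. Then
$$\zeta_i(s)\geq\|\kappa_s\|_{L_p(\nu)},\qquad\int_0^{x_k}\kappa_s(x)\,ds=1\quad(0<x<x_k).$$
By Minkowski's integral inequality, $\int_0^{x_k}\zeta_i(s)\,ds\geq\|1\|_{L_p(\nu)}$. The last quantity is the $i$-th coordinate of $u_k$.
\end{proof}

\begin{lem}\label{lem:chain2}
Let $N=2$ and $u_k=(a_k,b_k)$. Assume that $a_1,b_1>0$ and that $(b_k/a_k)_{k\geq1}$ is monotone. Then Lemma \ref{lem:chain} holds with $d_p$ in place of $c_p$.
\end{lem}

\begin{proof}
Exchanging the coordinates if necessary, we may assume that $b_k/a_k$ is nondecreasing. Then so is $r_k=x_k-a_k=a_k(\|(1,b_k/a_k)\|_p-1)$, where $r_0=0$. Write $d=d_p$ and $s=(d^p-1)^{1/p}$. By \eqref{dp}, $d-s=(d^{p'}-1)^{1/p'}$. Set
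$$z_k=(a_k-a_{k-1})\cdot(1,s)+(r_k-r_{k-1})\cdot(0,d).$$
Both coefficients are nonnegative, and both vectors have norm $d$. Hence $\|z_k\|_p\leq d(x_k-x_{k-1})$. Moreover,
$$z_1+\dots+z_k=\big(a_k,\ dx_k-(d-s)a_k\big).$$
By H\"older's inequality, $b_k+(d-s)a_k\leq(1+(d-s)^{p'})^{1/p'}x_k=dx_k$. This proves (ii).
\end{proof}

\begin{cor}\label{cor:headtail}
\begin{enumerate}[{\rm (i)}]
\item If $u_0,\dots,u_n$ is a chain and $g_1\geq\dots\geq g_n\geq0$, then
$$\sum_{k=1}^n\langle u_k-u_{k-1},g_k\rangle\leq c_p\sum_{k=1}^n(\|u_k\|_p-\|u_{k-1}\|_p)\|g_k\|_{p'}.$$
\item If $v_n,\dots,v_0$ is a chain and $0\leq g_1\leq\dots\leq g_n$, then
$$\sum_{k=1}^n\langle v_{k-1}-v_k,g_k\rangle\leq c_p\sum_{k=1}^n(\|v_{k-1}\|_p-\|v_k\|_p)\|g_k\|_{p'}.$$
\end{enumerate}
For chains as in Lemma \ref{lem:chain2}, one may replace $c_p$ by $d_p$.
\end{cor}

\begin{proof}
Put $g_{n+1}=0$. Summing by parts twice, we obtain
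\begin{align*}
\sum_k\langle u_k-u_{k-1},g_k\rangle&=\sum_k\langle u_k,g_k-g_{k+1}\rangle\\
&\leq\sum_k\langle z_1+\dots+z_k,g_k-g_{k+1}\rangle=\sum_k\langle z_k,g_k\rangle.
\end{align*}
Now (i) follows from H\"older's inequality. Assertion (ii) is (i) with the order of the indices reversed.
\end{proof}

\section{$K$-divisibility for the couple $(L_p,L_q)$}\label{sec:main}

We now combine the head estimate for $p$ with the tail estimate for $q$. This is done first in finite dimensions. The general case follows by compactness.

\subsection{Finite-dimensional couples}

Throughout this subsection, $1<p,q<\infty$, $E_0=\ell_p^N(w_0)$ and $E_1=\ell_q^N(w_1)$. Let $f$ be a vector with strictly positive coordinates.

We need a monotone family of optimal decompositions of $f$. Such families were studied by Cwikel and Keich \cite{CK01}. The functional minimized in the proof below is that of Sparr \cite{Spa78}.

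\begin{lem}\label{lem:path}
There exists a continuous map $u:[0,\infty]\to\Rb^N$, strictly increasing in each coordinate, with $u(0)=0$, $u(\infty)=f$ and the following properties. Put
$$v(\tau)=f-u(\tau),\quad x(\tau)=\|u(\tau)\|_{E_0},\quad y(\tau)=\|v(\tau)\|_{E_1}.$$
\begin{enumerate}[{\rm (i)}]
\item For every decomposition $f=\tilde u+\tilde v$, there is $\tau$ such that $x(\tau)\leq\|\tilde u\|_{E_0}$ and $y(\tau)\leq\|\tilde v\|_{E_1}$.
\item For $t_1\geq\dots\geq t_n>0$, there are $\sigma_1\geq\dots\geq\sigma_n$ in $[0,\infty]$ such that $K(t_k,f)=x(\sigma_k)+t_ky(\sigma_k)$.
\item If $N=2$, the ratio of the coordinates of $u(\tau)$ is monotone on $(0,\infty]$, and that of $v(\tau)$ is monotone on $[0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\tau<\infty$, let $u(\tau)$ minimize $\frac1p\|u\|_{E_0}^p+\frac\tau q\|f-u\|_{E_1}^q$. The problem splits over the coordinates, and differentiation gives
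$$u_i(\tau)=f_i\,\rho(\lambda_i\tau),\qquad\lambda_i=f_i^{q-p}w_{1,i}^qw_{0,i}^{-p}.$$
Here $\rho(s)\in(0,1)$ is the solution of $\rho^{p-1}=s(1-\rho)^{q-1}$. The function $\rho$ is an increasing bijection of $(0,\infty)$ onto $(0,1)$. Hence $u$ extends to $[0,\infty]$ as stated. Note that $x$ is strictly increasing and $y$ is strictly decreasing.

(i) Choose $\tau$ with $x(\tau)=\min\{\|\tilde u\|_{E_0},\|f\|_{E_0}\}$. If $0<\tau<\infty$, then $y(\tau)\leq\|\tilde v\|_{E_1}$ by minimality. If $\tau=0$, then $\tilde v=f=v(0)$. If $\tau=\infty$, then $y(\tau)=0$.

(ii) By (i), $K(t,f)=\min_\tau(x(\tau)+ty(\tau))$. Choose a minimizer $\sigma_k$ for each $t_k$, taking the same one for equal values of $t_k$. Suppose that $t_k>t_{k+1}$. Adding the two inequalities which express minimality, we get
$$(t_k-t_{k+1})\big(y(\sigma_k)-y(\sigma_{k+1})\big)\leq0.$$
Hence $\sigma_k\geq\sigma_{k+1}$.

(iii) We have $\log s=(p-1)\log\rho-(q-1)\log(1-\rho)$, which is an increasing convex function of $\log\rho$. So $\log\rho(s)$ is a concave function of $\log s$. It follows that $\log\rho(\lambda_2\tau)-\log\rho(\lambda_1\tau)$ is monotone in $\tau$. Symmetrically, $\log(1-\rho(s))$ is a concave function of $-\log s$, which gives the assertion for $v$.
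\end{proof}

Given a subdivision $0=\tau_0<\tau_1<\dots<\tau_n=\infty$, we set
$$\xi_k=x(\tau_k)-x(\tau_{k-1}),\qquad\eta_k=y(\tau_{k-1})-y(\tau_k).$$

\begin{lem}\label{lem:polygon}
The ratios $\xi_k/\eta_k$ are nondecreasing. For every $\e>0$, the subdivision can be chosen so that
$$\sum_{k=1}^n\min\{\xi_k,t\eta_k\}\leq(1+\e)K(t,f),\quad t>0.$$
\end{lem}

\begin{proof}
The function $\Phi(x)=\inf\{\|f-\tilde u\|_{E_1}:\|\tilde u\|_{E_0}\leq x\}$ is convex. By Lemma \ref{lem:path}(i), $y(\tau)=\Phi(x(\tau))$. Thus the numbers $-\eta_k/\xi_k$ are slopes of consecutive chords of a convex function, which proves the first assertion.

By \eqref{sort}, the sum in the statement equals $\min_l(x(\tau_l)+ty(\tau_l))$. Choose the subdivision so that all $\xi_k,\eta_k$ are at most $\e K(1,f)$. Given $t$, write $K(t,f)=x(\tau)+ty(\tau)$ with $\tau_{k-1}\leq\tau\leq\tau_k$. Taking $l=k-1$ and $l=k$, we see that the sum is at most
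$$K(t,f)+\min\{t\eta_k,\xi_k\}\leq K(t,f)+\e\min\{1,t\}K(1,f)\leq(1+\e)K(t,f).\qedhere$$
\end{proof}

The next proposition is the central step.

\begin{prop}\label{prop:central}
For every subdivision, there exists a decomposition $f=\sum_{k=1}^nz_k$ such that
$$\|z_k\|_{E_0}\leq c_p\xi_k,\qquad\|z_k\|_{E_1}\leq c_q\eta_k.$$
If $N\leq2$, the same holds with $(d_p,d_q)$ in place of $(c_p,c_q)$.
\end{prop}

\begin{proof}
Consider the compact convex sets
$$C_k=\{z\in\Rb^N:\ \|z\|_{E_0}\leq c_p\xi_k,\ \|z\|_{E_1}\leq c_q\eta_k\}.$$
We must show that $f\in C_1+\dots+C_n$. By the separation theorem, it suffices to prove that
\begin{equation}\label{goal}
\langle f,h\rangle\leq\sum_{k=1}^n\sup_{z\in C_k}\langle z,h\rangle,\quad h\in\Rb^N.
\end{equation}
The right hand side is continuous in $h$ and depends only on $|h|$. We may therefore assume that $h$ has strictly positive coordinates.

Put $t_k=c_q\eta_k/(c_p\xi_k)$. This sequence is nonincreasing by Lemma \ref{lem:polygon}. Apply Lemma \ref{lem:path}(ii) to $h$ and the couple $(E_0',E_1')$. We obtain vectors $h\geq g_1\geq\dots\geq g_n\geq0$ such that $h=g_k+(h-g_k)$ is an optimal decomposition for the parameter $t_k$. By \eqref{dual}, applied to $(E_0',E_1')$,
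\begin{equation}\label{support}
\sup_{z\in C_k}\langle z,h\rangle=c_p\xi_kK(t_k,h;E_0',E_1')=c_p\xi_k\|g_k\|_{E_0'}+c_q\eta_k\|h-g_k\|_{E_1'}.
\end{equation}

Write $u_k=u(\tau_k)$ and $v_k=v(\tau_k)$. The vectors $u_k-u_{k-1}=v_{k-1}-v_k$ add up to $f$. Hence the pairing is exactly the sum of a head term and a tail term:
$$\langle f,h\rangle=\sum_{k=1}^n\langle u_k-u_{k-1},g_k\rangle+\sum_{k=1}^n\langle v_{k-1}-v_k,h-g_k\rangle.$$
Apply Corollary \ref{cor:headtail}(i), with exponent $p$, to the vectors $w_0u_k$ and $g_k/w_0$. Apply Corollary \ref{cor:headtail}(ii), with exponent $q$, to the vectors $w_1v_k$ and $(h-g_k)/w_1$. This gives
$$\langle f,h\rangle\leq c_p\sum_{k=1}^n\xi_k\|g_k\|_{E_0'}+c_q\sum_{k=1}^n\eta_k\|h-g_k\|_{E_1'}.$$
In view of \eqref{support}, this is \eqref{goal}.

If $N=2$, both chains satisfy the assumptions of Lemma \ref{lem:chain2}, by Lemma \ref{lem:path}(iii). The same proof then works with $(d_p,d_q)$. If $N=1$, take $z_k=u_k-u_{k-1}$.
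\end{proof}

\begin{prop}\label{prop:finite}
Let $f$ be any vector satisfying \eqref{hyp}, and let $\e>0$. Then $f$ is a finite sum $\sum_jf_j$ with
$$K(t,f_j)\leq(1+\e)^2c_p\varphi_j(c_qt/c_p),\quad t>0.$$
If $N\leq2$, the same holds with $(d_p,d_q)$ in place of $(c_p,c_q)$.
\end{prop}

\begin{proof}
Restricting to the support of $f$ and multiplying by a unimodular function, we may assume that $f$ is strictly positive. Take the subdivision from Lemma \ref{lem:polygon} and the vectors $z_k$ from Proposition \ref{prop:central}. Apply Lemma \ref{lem:redistribute} to the functions $\psi_k(t)=\min\{\xi_k,t\eta_k\}$ and $(1+\e)\varphi_j$, and set $f_j=\sum_k\theta_{kj}z_k$. Then $\sum_jf_j=f$, and
$$K(t,f_j)\leq\sum_k\theta_{kj}\min\{c_p\xi_k,tc_q\eta_k\}=c_p\sum_k\theta_{kj}\psi_k(c_qt/c_p)\leq(1+\e)^2c_p\varphi_j(c_qt/c_p).$$
The proof for $(d_p,d_q)$ is identical.
\end{proof}

\subsection{Passage to the limit}

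\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (a)}]
Let $f$ and $\varphi_j$ satisfy \eqref{hyp}. We may assume that $f\geq0$. Put $\tilde\varphi_j(t)=c_p\varphi_j(c_qt/c_p)$, and note that $\sum_j\tilde\varphi_j(1)<\infty$.

{\it Step 1.} Choose simple functions $0\leq f^{(n)}\leq f$ converging to $f$ almost everywhere. We require that $f^{(n)}$ be supported on a set of finite measure on which $w_0^{\pm1}$ and $w_1^{\pm1}$ are bounded. Then $f^{(n)}$ belongs to the span $V_n$ of the indicators of finitely many disjoint sets of finite positive measure, on each of which both weights vary by a factor at most $1+1/n$.

Averaging over these sets defines a projection onto $V_n$ of norm at most $1+1/n$ in $E_0$ and in $E_1$. Hence the $K$-functional of $f^{(n)}$, computed inside $V_n$, is at most $(1+1/n)K(t,f)$.

The two norms on $V_n$ agree, up to a factor $1+1/n$, with weighted $\ell_p$- and $\ell_q$-norms. If an exponent equals $1$ or $\infty$, we move it slightly into $(1,\infty)$. As $V_n$ is finite-dimensional, this changes the corresponding norm by a factor as close to $1$ as we wish, and the same is true of the constant $c_p$ or $c_q$. Proposition \ref{prop:finite} now provides numbers $\e_n\to0$ and finite decompositions
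$$f^{(n)}=\sum_jf^{(n)}_j,\qquad K(t,f^{(n)}_j)\leq(1+\e_n)\tilde\varphi_j(t).$$
With the convention $0/0=0$, set
$$\theta_j^{(n)}=\frac{f^{(n)}}{f}\cdot\frac{|f_j^{(n)}|}{\sum_i|f_i^{(n)}|}.$$
Then $\theta_j^{(n)}\geq0$, $\sum_j\theta_j^{(n)}\leq1$, $\sum_j\theta_j^{(n)}f=f^{(n)}$ and $\theta_j^{(n)}f\leq|f_j^{(n)}|$.

{\it Step 2.} Let $\theta_j$ be the weak$^*$ limit in $L_\infty$ of $(\theta_j^{(n)})_n$ along a fixed free ultrafilter. Set $f_j=\theta_jf$. Then $f_j\geq0$ and $\sum_{j\leq J}f_j\leq f$ for every $J$.

Let $h\geq0$ satisfy $\|h\|_{E_0'}\leq1$ and $\|h\|_{E_1'}\leq t$. Since $fh\in L_1$, we have
$$\langle f_j,h\rangle=\lim_n\langle\theta_j^{(n)}f,h\rangle\leq\tilde\varphi_j(t).$$
By \eqref{dual}, $K(t,f_j)\leq\tilde\varphi_j(t)$. Now take $t=1$. By dominated convergence, $\langle f^{(n)},h\rangle\to\langle f,h\rangle$, and so
$$\Big\langle f-\sum_{j\leq J}f_j,h\Big\rangle=\lim_n\sum_{j>J}\langle\theta_j^{(n)}f,h\rangle\leq\sum_{j>J}\tilde\varphi_j(1).$$
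Using \eqref{dual} again, we conclude that $\sum_jf_j$ converges to $f$ in $E_0+E_1$.
\end{proof}

\begin{rem}\label{rem:two}
{\rm If the measure space has two points, then $\dim V_n\leq2$. The same proof then shows that $(d_p,d_q)$ is admissible, for all $1\leq p,q\leq\infty$.}
\end{rem}

\section{Optimality of the constants}\label{sec:optimal}

In this section, $E_0=L_p(w_0)$ and $E_1=L_q(w_1)$. We test divisibility on disjoint functions whose $E_1$-norms have very different sizes, so that only the head problem remains. For $p=q$, the resulting lower bound $c_p$ is the one found by Dmitriev \cite{Dmi13}.

\subsection{Lacunary systems}

Let $1<p<\infty$, $N\in\Nb$ and $\delta>0$. An {\bf $(N,\delta)$-system} consists of nonnegative functions $e_k\in E_0\cap E_1$ and $h_k\in E_0'\cap E_1'$, $1\leq k\leq N$, such that:
\begin{itemize}
\item $e_k$ and $h_k$ are supported on a set $\Omega_k$, and these sets are pairwise disjoint;
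\item $\|e_k\|_{E_0}=\|h_k\|_{E_0'}=\langle e_k,h_k\rangle=1$;
\item $\|h_k\|_{E_1'}\|e_j\|_{E_1}\leq\delta$ whenever $k<j$.
\end{itemize}

\begin{lem}\label{lem:system}
If $1<p<\infty$ and $E_0\neq E_1$, then $(N,\delta)$-systems exist for all $N$ and $\delta$.
\end{lem}

\begin{proof}
Suppose first that there is $0\leq g\in E_1\setminus E_0$. Exhaust the measure space by an increasing sequence of sets $S_n$ of finite measure, on each of which $g$, $w_0^{\pm1}$ and $w_1^{\pm1}$ are bounded. For fixed $n$, we have $\|g\chi_{S_l\setminus S_n}\|_{E_0}\to\infty$ as $l\to\infty$. We choose $n_0<n_1<\dots<n_N$ inductively and set
$$\Omega_j=S_{n_j}\setminus S_{n_{j-1}},\qquad e_j=\frac{g\chi_{\Omega_j}}{\|g\chi_{\Omega_j}\|_{E_0}},\qquad h_j=w_0^pe_j^{p-1}.$$
The first two conditions hold. Once $h_1,\dots,h_{j-1}$ are fixed, we can make $\|e_j\|_{E_1}\leq\|g\|_{E_1}/\|g\chi_{\Omega_j}\|_{E_0}$ as small as we wish by taking $n_j$ large. This gives the third condition.

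Otherwise $E_0\not\subset E_1$, and hence $E_1'\not\subset E_0'$. Apply the first case to $(E_0',E_1')$, exchange the roles of $e_k$ and $h_k$, and reverse the order of the indices.
\end{proof}

\begin{lem}\label{lem:test}
Fix $1<p<\infty$, $N$ and $(A,B)$. Assume that, for every $\delta>0$, the pair $(A,B)$ is admissible for some couple $(L_p(w_0),L_q(w_1))$ which has an $(N,\delta)$-system. Then, for all $\alpha,\beta\in(0,\infty)^N$,
\begin{equation}\label{test}
\sum_{k=1}^N\alpha_k\beta_k\leq A\sum_{j=1}^N(x_j-x_{j-1})\Big(\sum_{k\geq j}\beta_k^{p'}\Big)^{1/p'},\qquad x_j=\Big(\sum_{k\leq j}\alpha_k^p\Big)^{1/p}.
\end{equation}
\end{lem}

\begin{proof}
Put $f=\sum_k\alpha_ke_k$, $\xi_j=x_j-x_{j-1}$ and $\eta_j=\alpha_j\|e_j\|_{E_1}$. Since $\|e_k\|_{E_1}\|h_k\|_{E_1'}\geq1$, we have $\|e_j\|_{E_1}\leq\delta\|e_k\|_{E_1}$ for $k<j$. So the ratios $\xi_j/\eta_j$ are increasing when $\delta$ is small. Cutting the sum defining $f$ after $l$ terms and using \eqref{sort}, we obtain
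$$K(t,f)\leq\min_l\Big(x_l+t\sum_{j>l}\eta_j\Big)=\sum_{j=1}^N\min\{\xi_j,t\eta_j\}.$$
By admissibility, $f=\sum_{j=1}^Nf_j$ with $K(t,f_j)\leq\min\{A\xi_j,tB\eta_j\}$. For $0\neq h\in E_0'\cap E_1'$, formula \eqref{dual} with $t=\|h\|_{E_1'}/\|h\|_{E_0'}$ gives
$$|\langle f_j,h\rangle|\leq\min\{A\xi_j\|h\|_{E_0'},\ B\eta_j\|h\|_{E_1'}\}.$$
Use the first bound for $h=\sum_{k\geq j}\beta_kh_k$, and the second one for $h=h_k$, $k<j$. This yields
$$\Big|\Big\langle f_j,\sum_{k=1}^N\beta_kh_k\Big\rangle\Big|\leq A\xi_j\Big(\sum_{k\geq j}\beta_k^{p'}\Big)^{1/p'}+\delta B\alpha_j\sum_{k<j}\beta_k.$$
It remains to sum over $j$, to note that $\langle f,\sum_k\beta_kh_k\rangle=\sum_k\alpha_k\beta_k$, and to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (b)}]
Sufficiency follows from part (a). Conversely, let $(A,B)$ be admissible. By symmetry, it is enough to show that $A\geq c_p$, and we may assume that $1<p<\infty$. By Lemmas \ref{lem:system} and \ref{lem:test}, inequality \eqref{test} holds for every $N$. Take $\alpha_k=r^k$ and $\beta_k=r^{-k}$, where $r>1$. Then
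$$x_j\leq\frac{r^j}{(1-r^{-p})^{1/p}},\qquad\Big(\sum_{k\geq j}\beta_k^{p'}\Big)^{1/p'}\leq\frac{r^{-j}}{(1-r^{-p'})^{1/p'}}.$$
Moreover, $\sum_{j\leq N}(x_j-x_{j-1})r^{-j}=x_Nr^{-N}+(1-r^{-1})\sum_{j<N}x_jr^{-j}$. Therefore,
$$N\leq A\,\frac{1+N(1-r^{-1})}{(1-r^{-p})^{1/p}(1-r^{-p'})^{1/p'}}.$$
Letting $N\to\infty$ and then $r\to1$, we obtain $A\geq p^{1/p}(p')^{1/p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Sufficiency is Remark \ref{rem:two}. For necessity, it is again enough to show that $A\geq d_p$ when $1<p<\infty$. For the weights $w_0=(1,1)$ and $w_1=(1,\delta)$, the unit vectors form a $(2,\delta)$-system. So \eqref{test} holds with $N=2$. For $\alpha=(1,s)$ and $\beta=(\sigma,1)$, it reads
$$A\leq\big(A(1+\sigma^{p'})^{1/p'}-\sigma\big)+\big(A(1+s^p)^{1/p}-s\big).$$
By H\"older's inequality and its equality case, the infima of the two brackets over $\sigma,s>0$ are $(A^p-1)^{1/p}$ and $(A^{p'}-1)^{1/p'}$. Thus
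$$(1-A^{-p})^{1/p}+(1-A^{-p'})^{1/p'}\geq1.$$
The left hand side is increasing in $A$, so $A\geq d_p$ by \eqref{dp}.
\end{proof}

\subsection{Hilbert couples and operator spaces}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
The form $\|\cdot\|_{H_1}^2$, with domain $H_0\cap H_1$, is closed and densely defined in $H_0$, and it vanishes only at $0$. By the spectral theorem, we may identify $H_0$ with an $L_2$-space on a $\sigma$-finite measure space in such a way that $H_0\cap H_1=L_2\cap L_2(w)$ and $\|f\|_{H_1}=\|fw\|_2$ there, for some weight $w$. By regularity, $\vec H$ is isometric to $(L_2,L_2(w))$. Now apply Theorems \ref{thm:main} and \ref{thm:two} with $p=q=2$.
\end{proof}

\begin{cor}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace, and let $1\leq p,q\leq\infty$. Then $(c_p,c_q)$ is admissible for $(L_p(\M),L_q(\M))$. For the Schatten classes on $\ell_2$, with $S_\infty=B(\ell_2)$, we have $\gamma(S_p,S_q)=\max\{c_p,c_q\}$ whenever $p\neq q$.
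\end{cor}

\begin{proof}
Let $x\in L_p(\M)+L_q(\M)$ satisfy \eqref{hyp}, and let $\mu(x)$ be its singular value function. By the noncommutative Calder\'on theorem of \cite{DDP92}, there exist linear maps
$$S:L_1(\M)+\M\to(L_1+L_\infty)(0,\infty),\qquad T:(L_1+L_\infty)(0,\infty)\to L_1(\M)+\M,$$
contractive for the $L_1$- and $L_\infty$-norms, such that $Sx=\mu(x)$ and $T\mu(x)=x$. By interpolation, they are contractive for the $L_p$- and $L_q$-norms. Hence $\mu(x)$ satisfies \eqref{hyp}. Decompose it by Theorem \ref{thm:main}(a) and apply $T$ to the summands.

For the lower bound, note that $(\ell_p,\ell_q)$ embeds in $(S_p,S_q)$ as the diagonal, and that the diagonal projection is contractive on both spaces. So every pair admissible for $(S_p,S_q)$ is admissible for $(\ell_p,\ell_q)$, and Theorem \ref{thm:main}(b) applies.
\end{proof}

\begin{rem}
{\rm When $E_0=E_1$ as sets, as happens on a finite measure space with $N$ points, the constant depends on the weights. Theorem \ref{thm:main}(a) still bounds it, and Theorem \ref{thm:two} gives its supremum for $N=2$. We have not determined this supremum for fixed $N\geq3$.}
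\end{rem}

\end{document}
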